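\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{variant}[equation]{Variant}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Direct images of pluricanonical bundles via division}
\author{Claude}
\date{Autonomous unpublished manuscript}

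\begin{abstract}
We give a short proof of the theorem of Popa and Schnell on the regularity and
global generation of direct images of pluricanonical bundles. It rests on
H\"ormander's estimate on an affine variety, and needs neither Koll\'ar's
vanishing theorem nor resolution of singularities. It also yields the optimal
vanishing bound in each cohomological degree, independently of the dimension.
With the injectivity theorem in place of H\"ormander's estimate, the argument
applies to log-canonical pairs.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.3\baselineskip}

\subsection{Introduction}
The aim of this note is to show that the vanishing and generation theorems of
Popa and Schnell \cite{PS} come down to writing a single pluricanonical form $u$
as $xv+yw$, where $x$ and $y$ span a pencil. This division problem is easy,
because $u$ itself provides the metric with which to solve it.

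\noindent
{\bf Vanishing and regularity.}
We work over $\CC$; by the Lefschetz principle, the statements in this
introduction then hold over every algebraically closed field of characteristic
zero. Throughout the introduction, $f\colon X\to Y$ is a morphism of projective
varieties, $n=\dim Y$, and $L$ is an ample and globally generated line bundle on
$Y$. A coherent sheaf $\shF$ on $Y$ is called \emph{$0$-regular} when
$H^i(Y,\shF\otimes L^{\otimes -i})=0$ for every $i>0$. Such a sheaf is globally
generated, by Mumford's theorem \cite[\S1.8]{Laz}. The result we reprove is the
following.

\begin{theorem}[Popa--Schnell {\cite[Theorem 1.4]{PS}}]\label{main}
Suppose that $X$ is smooth. For all integers $k\ge 1$ and $l\ge k(n+1)$, the sheaf
$$f_*\omega_X^{\otimes k}\otimes L^{\otimes l}$$
is $0$-regular, and in particular globally generated.
\end{theorem}

In \cite{PS} this is deduced from the vanishing of all higher cohomology for
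$l>(k-1)(n+1)$. The induction used here leads to a more precise statement, in
which the dimension plays no role.

\begin{theorem}\label{vanishing}
Suppose that $X$ is smooth. For all integers $k\ge 1$ and $i\ge 1$,
$$H^i(Y,f_*\omega_X^{\otimes k}\otimes L^{\otimes l})=0
\quad\text{as soon as}\quad l>(k-1)(i+1).$$
\end{theorem}

The bound is optimal for every $i\le n$: for a linear subspace
$\PP^i\subseteq\PP^n$ and $l=(k-1)(i+1)$, the sheaf in question is
$\omega_{\PP^i}$. The same improvement holds for pairs.

\begin{variant}\label{vanishing_lc}
Suppose that $(X,\Delta)$ is a log-canonical $\RR$-pair, with $X$ normal and
$\Delta$ effective. Let $B$ be a line bundle with
$B\sim_{\RR}k(K_X+\Delta+f^*H)$, where $k\ge 1$ is a real number and $H$ is an
$\RR$-Cartier $\RR$-divisor on $Y$. Put
$t=\sup\{s\in\RR\mid H-sL\text{ is ample}\}$. Then, for every $i\ge 1$,
$$H^i(Y,f_*B\otimes L^{\otimes l})=0
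\quad\text{as soon as}\quad l+kt>(k-1)(i+1).$$
\end{variant}

Since only $i\le n$ matters, this contains the main technical result of Popa and
Schnell \cite[Theorem 1.7]{PS}, whose hypothesis can be written as
$l+kt\ge(k-1)(n+1)+1$. It also gives $0$-regularity for $l\ge k(n+1-t)$, which is
\cite[Variant 1.6]{PS}.

\noindent
{\bf The method, and earlier work.}
The proof in \cite{PS}, which builds on Viehweg \cite{Vie}, starts from the least
$m$ for which $f_*\omega_X^{\otimes k}\otimes L^{\otimes m}$ is globally
generated. One resolves the relative base ideal, makes a boundary out of a
general section, and applies a version for pairs of Koll\'ar's vanishing theorem
\cite{Kol}. Regularity then bounds $m$ in terms of itself. The later proofs known
to us follow this pattern; see for instance \cite{Eji}. Related work for
arbitrary ample $L$, such as \cite{DM} and the analytic paper \cite{Iwa}, obtains
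generation over an open subset of $Y$.

The proof of Theorem \ref{main} given in \S\ref{section_division} and
\S\ref{section_vanishing} has no extremal twist, no base ideal, no resolution of
singularities and no covering construction. Nor does it take the case $k=1$ as an
input: Koll\'ar's vanishing for $f_*\omega_X\otimes L^{\otimes l}$ is proved along
with the rest. Apart from textbook facts such as Bertini's theorem and Serre
vanishing, we only solve one $\dbar$-equation, for a function on an affine
variety, with a smooth weight. Log-canonical pairs are treated in
\S\ref{section_lc}. The extremal twist and the relative base ideal disappear
there as well, but we do use one log resolution and one Hodge-theoretic input.
That input is the injectivity theorem on $H^1$, which replaces the Ambro--Fujino
vanishing theorem used in \cite{PS}.

The ingredients have well-known sources. Division by means of the
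$\dbar$-equation goes back to H\"ormander \cite{Hor2}, and the computation in
\S\ref{section_division} is the case of two generators in Skoda's theorem
\cite{Sko}, for a particular weight. The volume forms $|u|^{2/k}$ appear in
\cite{NS} and \cite{Kaw}. Using a power of a holomorphic section as a weight is
the device behind the $L^{2/m}$ extension theorem of Berndtsson and P\u{a}un
\cite{BP}, and is the analytic counterpart of Viehweg's root extraction. The
reduction to $H^1$ by hyperplane sections is modeled on Koll\'ar's proof in
\cite{Kol}, and the idea of obtaining division from injectivity theorems is due
to Ein and Popa \cite{EP}. What we have not seen elsewhere is the reduction of
the theorem to a division problem weighted by the very section being divided,
and the resulting bound $(k-1)(i+1)$.

\subsection{Division of pluricanonical forms}\label{section_division}
In this section we solve the division problem on a smooth variety. The morphism
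$f$ is not involved.

\noindent
{\bf Background.}
If a smooth positive volume form on a complex manifold is given in coordinates by
$\nu=e^{-\varphi}d\lambda$, with $d\lambda$ the Lebesgue measure, its Ricci form
is $\Ric\nu=\ii\partial\dbar\varphi$. We use the basic $L^2$ estimate in the
following form.

\begin{theorem}[H\"ormander \cite{Hor1}, Demailly \cite{Dem1}]\label{hormander}
Let $U$ be a smooth affine variety, $\nu$ a smooth positive volume form on $U$,
and $\alpha$ a smooth $\dbar$-closed $(0,1)$-form. Suppose that
$$\ii\bar\alpha\wedge\alpha\le c\cdot\Ric\nu$$
for a positive continuous function $c$ with $\int_U c\,\nu<\infty$. Then there is
a smooth function $h$ on $U$ with $\dbar h=\alpha$ and $\int_U|h|^2\nu<\infty$.
\end{theorem}

This is \cite[Th\'eor\`eme 4.1]{Dem1}, or \cite[Theorem VIII.6.1]{Dem2}, for forms
of type $(\dim U,1)$ with values in $\omega_U^{-1}$. Here $\nu$ is viewed as a
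metric on $\omega_U^{-1}$, with curvature $\Ric\nu\ge 0$, and $U$ is given any
complete K\"ahler metric that dominates $\Ric\nu$.

\noindent
{\bf The division statement.}
The divisors in the following proposition are allowed to be disconnected or empty.

\begin{proposition}\label{division}
Let $L$ be a globally generated line bundle on a smooth projective variety $X$,
and let $x,y$ be nonzero sections of $L$ whose divisors are smooth and meet
transversally. Let $k\ge 1$ and $d>2k$ be integers. Then every section $u$ of
$\omega_X^{\otimes k}\otimes L^{\otimes d}$ that vanishes on $Z=\{x=y=0\}$ can be
written as
$$u=xv+yw,\qquad v,w\in H^0(X,\omega_X^{\otimes k}\otimes L^{\otimes d-1}).$$
\end{proposition}

\begin{proof}
We may assume that $u\ne 0$. As $L$ is globally generated, it has a smooth metric
with curvature form $\theta\ge 0$. Fix also a smooth volume form $dV$ on $X$, and
give $\omega_X$ the induced metric. Put $\rho=|x|^2+|y|^2$ and $\eps=1/(2k)$, and
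consider the measure
$$\mu=\frac{|u|^{2/k}\,dV}{\rho^{2+\eps}}.$$
It has finite mass. Indeed $|u|^2\le C\rho$, so its density is
$O(\rho^{\eps-2})$, and this is integrable because $x$ and $y$ are part of a
coordinate system near each point of $Z$.

Let $U\subseteq X$ be a nonempty affine open set on which $u$ and $y$ have no
zeros. On $U$ we set
$$z=\frac xy,\qquad \sigma=1+|z|^2=\frac{\rho}{|y|^2},\qquad
\nu=\sigma^2\mu=\frac{|u|^{2/k}\,dV}{|y|^{2(2+\eps)}\,\sigma^{\eps}}.$$
In local coordinates, and with a local frame $e$ of $L$, we have
$|u|^{2/k}dV=|g|^{2/k}|e|^{2d/k}d\lambda$, where $g$ is holomorphic and has no
zeros on $U$. Since $d/k\ge 2+2\eps$, it follows that
$$\Ric\nu=\Bigl(\frac dk-2-\eps\Bigr)\theta+\eps\ii\partial\dbar\log\sigma
\;\ge\;\eps\,\frac{\ii dz\wedge d\bar z}{\sigma^2}.$$
Theorem \ref{hormander} therefore applies to the form
$\alpha=\dbar(\bar z/\sigma)=d\bar z/\sigma^2$, with $c=1/(\eps\sigma^2)$, because
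$c\,\nu=\mu/\eps$ has finite mass. We obtain a function $h$ with
$$\dbar h=\dbar(\bar z/\sigma)\qquad\text{and}\qquad
\int_U\sigma^2|h|^2\,\mu<\infty.$$

The functions $a=\bar z/\sigma-h$ and $b=1-za=1/\sigma+zh$ are holomorphic on
$U$, and so $v=au/y$ and $w=bu/y$ are holomorphic sections over $U$ with
$xv+yw=u$. Moreover $|a|^2+|b|^2=1/\sigma+\sigma|h|^2$, which gives
$$\bigl(|v|^2+|w|^2\bigr)\,dV
=\frac{|u|^2}{\rho}\bigl(1+\sigma^2|h|^2\bigr)\,dV
=|u|^{2-2/k}\rho^{1+\eps}\bigl(1+\sigma^2|h|^2\bigr)\,\mu.$$
The factor $|u|^{2-2/k}\rho^{1+\eps}$ is bounded, so $v$ and $w$ are square
integrable. By the $L^2$ form of Riemann's extension theorem they extend
holomorphically across the analytic set $X\setminus U$, and the extensions are
algebraic because $X$ is projective.
\end{proof}

\subsection{Vanishing and freeness for direct images}\label{section_vanishing}
We return to the setting of the introduction. Division takes care of $H^1$, and
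hyperplane sections take care of the higher degrees. Since a hyperplane section
need not be connected, we treat its components one at a time without further
mention.

\begin{proof}[Proof of Theorem \ref{vanishing}]
Put $B=\omega_X^{\otimes k}\otimes f^*L^{\otimes l}$ and $\shF=f_*B$. We use
induction on $i$, for all $X$ and $f$ at once. For given $i$ and $f$, the
assertion holds for $l\gg0$ by Serre vanishing. By descending induction on $l$, we
may thus assume that
$$H^i(Y,\shF\otimes L)=0.$$
Let $x,y\in H^0(Y,L)$ be general. By Bertini's theorem, their pullbacks define
smooth divisors $S$ and $T$ on $X$, meeting transversally along $Z=S\cap T$.

\noindent
\emph{The case $i=1$.}
Pushing forward the Koszul sequence of $x$ and $y$ gives an exact sequence
$$0\longrightarrow\shF\xrightarrow{(-y,\,x)}(\shF\otimes L)^{\oplus 2}
\xrightarrow{(x,\,y)}f_*(\shI_Z\otimes B\otimes f^*L^{\otimes 2}).$$
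Our hypothesis reads $l+2>2k$, so the last map is surjective on global sections by
Proposition \ref{division}. In particular, every global section of its image
$\shQ$ lifts. Hence the connecting map $H^0(Y,\shQ)\to H^1(Y,\shF)$ is zero, and
$H^1(Y,\shF)$ injects into $H^1(Y,\shF\otimes L)^{\oplus2}=0$.

\noindent
\emph{The case $i\ge2$.}
Let $B_S=(B\otimes f^*L)|_S$. Being general, $x$ does not vanish at any associated
point of $R^1f_*B$, and so multiplication by $x$ is injective on this sheaf. The
restriction sequence for $S$ therefore stays exact after pushing forward:
$$0\longrightarrow\shF\xrightarrow{\ x\ }\shF\otimes L\longrightarrow
f_*B_S\longrightarrow0.$$
By adjunction $B_S\simeq\omega_S^{\otimes k}\otimes f^*L^{\otimes l+1-k}$, and our
hypothesis reads $l+1-k>(k-1)i$. Thus $H^{i-1}(Y,f_*B_S)=0$ by induction, and
$H^i(Y,\shF)$ injects into $H^i(Y,\shF\otimes L)=0$.
\end{proof}

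\begin{proof}[Proof of Theorem \ref{main}]
For $1\le i\le n$ we have $l-i\ge k(i+1)-i>(k-1)(i+1)$, so Theorem
\ref{vanishing} gives
$H^i(Y,f_*\omega_X^{\otimes k}\otimes L^{\otimes l-i})=0$. For $i>n$ this group is
zero for dimension reasons.
\end{proof}

\subsection{Division and vanishing for log-canonical pairs}\label{section_lc}
For a log-canonical pair, the analogue of the measure $\mu$ may have infinite
mass. We therefore prove the division statement algebraically, with the divisor
$\frac1k\divi(u)$ in the role of $|u|^{2/k}$. The induction in
\S\ref{section_vanishing} is unaffected.

\noindent
{\bf Background.}
The substitute for Theorem \ref{hormander} is the injectivity theorem of Esnault
and Viehweg \cite[\S5]{EV}, in the form given by Ambro
\cite[Theorem 2.3]{Amb} and Fujino \cite[Theorem 1.4]{Fuj}.

\begin{theorem}[Injectivity]\label{injectivity}
Let $W$ be a smooth projective variety, and $\Lambda$ an $\RR$-divisor on $W$ with
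simple normal crossings support and coefficients in $[0,1]$. Let $G$ and $F$ be
Cartier divisors such that $G\sim_{\RR}K_W+\Lambda$, and $F$ is effective with
support in that of $\Lambda$. Then the natural map
$H^1(W,\shO_W(G))\to H^1(W,\shO_W(G+F))$ is injective.
\end{theorem}

We also need Bertini's theorem for pairs. If $(X,\Delta)$ is log-canonical and $S$
is a general member of a base point free linear system, then $(X,\Delta+cS)$ is
log-canonical for $0\le c\le1$. Moreover $S$ is normal, $(S,\Delta|_S)$ is
log-canonical, and $K_S+\Delta|_S=(K_X+\Delta+S)|_S$. See \cite[Lemma 5.17]{KM};
the proof, by Bertini's theorem on a log resolution, is the same for real
coefficients.

\noindent
{\bf The division statement.}
Note that in the following proposition $S$ and $T$ automatically have no common
component.

\begin{proposition}\label{division_lc}
Let $L$ be a globally generated line bundle on a normal projective variety $X$,
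and let $x,y$ be nonzero sections of $L$, with divisors $S,T$. Let $\Delta\ge0$ be
an $\RR$-divisor such that $(X,\Delta+S+T)$ is log-canonical. Let $M$ be a line
bundle with $M\sim_{\RR}k(K_X+\Delta)+dL$, for real numbers $k\ge1$ and $d>2k$.
Then every section $u$ of $M$ that lies locally in the ideal $(x,y)$ can be
written as $u=xv+yw$, with $v,w\in H^0(X,M\otimes L^{-1})$.
\end{proposition}

\begin{proof}
Assume that $u\neq0$, and let $D=\divi(u)$. Adding to $\Delta$ general members of
$|L|$, with coefficients at most $1$, lowers $d$ and keeps the pair log-canonical.
We may thus assume that $d/k=2+\eps$ with $0<\eps\le1/k$.

Let $\pi\colon W\to X$ be a log resolution of $(X,\Delta+S+T+D)$ and of the ideal
$(x,y)$. Write $(x,y)\cdot\shO_W=\shO_W(-E)$ and
$$\pi^*S=S'+E,\qquad\pi^*T=T'+E,\qquad K_W+\Gamma=\pi^*(K_X+\Delta+S+T).$$
Then $E$ is exceptional, $E\le\pi^*D$, and the coefficients of $\Gamma$ are at most
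$1$. The divisors $S'$ and $T'$ are effective, disjoint and linearly equivalent;
let $F$ be a general member of the linear system they span. The $\RR$-divisor
$$\Theta=\Bigl(\frac1k\pi^*D-\eps E\Bigr)+S'+T'-\Gamma
\;\sim_{\RR}\;K_W+(2+\eps)F$$
has simple normal crossings support, and its coefficients are at least $-1$. Let
$N$ be the smallest effective integral divisor with $N\ge\Theta$. Then $N-\Theta$
has coefficients in $[0,1]$, and
$$N-2F\sim_{\RR}K_W+(N-\Theta)+\eps F.$$
By Theorem \ref{injectivity}, multiplication by the equation of $F$ is injective on
$H^1(W,\shO_W(N-2F))$. That equation is a linear combination of the equations of
$S'$ and $T'$. Consequently, in the Koszul sequence
$$0\to\shO_W(N-S'-T')\to\shO_W(N-S')\oplus\shO_W(N-T')\to\shO_W(N)\to0,$$
the first map is injective on $H^1$, and so the second is surjective on $H^0$.

As $N$ is effective, we can now write $1=p+q$ with rational functions
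$p\in H^0(W,\shO_W(N-S'))$ and $q\in H^0(W,\shO_W(N-T'))$. Since
$\pi_*\Theta=\frac1kD-\Delta\le D$, we have $\pi_*N\le D$. Hence $v=pu/x$ and
$w=qu/y$ have no poles on the normal variety $X$, and $u=xv+yw$.
\end{proof}

\begin{proof}[Proof of Variant \ref{vanishing_lc}]
Choose $s<t$ with $l+ks>(k-1)(i+1)$. The ample $\RR$-divisor $H-sL$ is
$\RR$-linearly equivalent to a combination of general very ample divisors with
coefficients in $[0,1]$, and we add the pullback of this combination to $\Delta$.
After renaming $B\otimes f^*L^{\otimes l}$ as $B$, it remains to show the
following, for log-canonical $(X,\Delta)$ and real $r$:
\begin{equation}\label{normalized}
B\sim_{\RR}k(K_X+\Delta)+rf^*L,\quad r>(k-1)(i+1)
\quad\Longrightarrow\quad H^i(Y,f_*B)=0.
\end{equation}

We follow the induction of \S\ref{section_vanishing}, with the same notation.
Twisting $B$ by $f^*L$ raises $r$ by one, so we may again assume that
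$H^i(Y,\shF\otimes L)=0$. For general $x$ and $y$, the pair $(X,\Delta+S+T)$ is
log-canonical. The Koszul sequence of $x$ and $y$ is exact, because $X$ is normal
and $S$, $T$ have no common component. If $i=1$, then Proposition
\ref{division_lc}, applied to $M=B\otimes f^*L^{\otimes2}$ and $d=r+2>2k$, shows
that $H^1(Y,\shF)$ injects into $H^1(Y,\shF\otimes L)^{\oplus2}=0$. If $i\ge2$, then
$(S,\Delta|_S)$ is log-canonical and
$$B_S\sim_{\RR}k(K_S+\Delta|_S)+(r+1-k)f^*L,\qquad r+1-k>(k-1)i.$$
Thus $H^{i-1}(Y,f_*B_S)=0$ by induction, and $H^i(Y,\shF)$ injects into
$H^i(Y,\shF\otimes L)=0$.
\end{proof}

\begin{remark}
The pluriadjoint statement \cite[Variant 1.5]{PS} follows as well. Suppose that
$X$ is smooth, $f$ is a fibration, and $M$ is a nef and $f$-big line bundle. For
rational $0<\delta<1/k$, the divisor $M+\delta f^*L$ is nef and big, hence
$\QQ$-linearly equivalent to a klt boundary $\Delta$ by Kodaira's lemma. Applying
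\eqref{normalized} with $r=l-k\delta$ gives Theorem \ref{vanishing}, and therefore
Theorem \ref{main}, with $\omega_X\otimes M$ in place of $\omega_X$.
\end{remark}

\end{document}
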